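\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{Lines on high degree surfaces in Fano threefolds of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}
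\subjclass[2020]{Primary: 14J25; Secondary 14J45, 14M10, 14N20}
\keywords{Line, skew lines, complete intersection, quartic threefold, ruled surface}

\begin{abstract}
We determine, up to an additive constant, the maximal number of lines on
complete intersection surfaces of type $(4,b)$ with at most $t$ nodes, where $t$
is fixed and sufficiently large: it is $160b$. For smooth surfaces the maximum
lies between $150b-O(1)$ and $160b+O(1)$. The maximal number of pairwise disjoint
lines on smooth surfaces cut out in degree $b$ on a general quartic threefold
is $\frac{4000}{27}b+O(1)$. We prove the corresponding results for the types
$(2,3,b)$ and $(2,2,2,b)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A smooth complex quartic surface carries at most $64$ lines (\cite{Segre},
\cite{RS}). For the other complete intersection K3 surfaces, of types $(2,3)$ and
$(2,2,2)$, the maxima are $42$ and $36$ (see \cite{degt}, and \cite{DR} for
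equations). For surfaces of large degree $d$ in $\PP^3$, not even the leading
term of the maximum is known: the Fermat surface has $3d^2$ lines, while the
upper bound of Bauer and Rams \cite{BR} is $11d^2-30d+18$.
The picture for pairwise disjoint lines is similar. Miyaoka's bound $2d(d-2)$
from \cite{Miyaoka} is attained in some small degrees (see \cite{Bonnafe}), but
the series of examples in \cite{Rams}, \cite{BS} reach only about half of it.

Both problems make sense for complete intersections of any codimension
(cf.\ \cite{Miyaoka-lines}). In this note we study them for the three series of
types $(\dd,b)$, where
\[
\dd=(d_1,\hdots,d_r)\in\{(4),\ (2,3),\ (2,2,2)\}
\]
and $b$ is large. Such a surface is cut out by a form of degree $b$ on a
threefold $V\subset\PP^{r+3}$ of type $\dd$, and $-K_V$ is the hyperplane class.
The inequality of \cite{Miyaoka} gives bounds that are quadratic in $b$, for
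instance about $8b^2$ disjoint lines for the type $(4,b)$. On the other hand,
it is classical that the lines on a general $V$ sweep out a scroll, of some
degree $s$ and genus $g$ (see \cite{Tennison}, \cite{DM}), so that B\'ezout's
theorem bounds the number of lines on a smooth surface in such a $V$ by $sb$.
Our concern is the true leading coefficient.

Put $k=s/\deg V$ and $\delta=(ks-2g+2)/2$. The values are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|ccc}
\dd & s & g & k & \delta & s/2 & \delta/(k+1) & \delta/k\\
\hline
(4) & 320 & 801 & 80 & 12000 & 160 & 4000/27 & 150\\
(2,3) & 180 & 271 & 30 & 2430 & 90 & 2430/31 & 81\\
(2,2,2) & 128 & 129 & 16 & 896 & 64 & 896/17 & 56
\end{array}
\]
We call a surface {\bf $t$-nodal} if it is smooth outside at most $t$ ordinary
double points. In particular, smooth surfaces are $t$-nodal for every $t\geq0$.

\begin{theo}
\label{thm}
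Let $\dd$ be one of the three types above.
\begin{enumerate}
\item[(i)]
There is a constant $c$ such that, for all $t\geq 0$ and $b\geq s^2+t$, every
$t$-nodal complete intersection surface of type $(\dd,b)$ contains at most
\[
\frac s2\, b+c
\]
lines.
\item[(ii)]
There is an integer $t_0$ such that, for all $b\geq k+3$, some $t_0$-nodal
complete intersection surface of type $(\dd,b)$ contains
$\frac s2(b-k-1)-1$ pairwise disjoint lines.
\item[(iii)]
Let $V$ be a general threefold of type $\dd$, and let $\nu_V(b)$ be the maximal
number of pairwise disjoint lines on a smooth member of $|\cO_V(b)|$. Then there
is a constant $c_V$ such that
\[
\frac{\delta}{k+1}\,b-c_V\;\leq\;\nu_V(b)\;\leq\;\frac{\delta}{k+1}\,b
\qquad\text{for all } b\geq1 .
\]
\item[(iv)]
For $V$ as in (iii), there is a constant $c'_V$ such that, for all $b\geq 1$,
some smooth member of $|\cO_V(b)|$ contains at least $\frac{\delta}{k}b-c'_V$ lines.
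\end{enumerate}
\end{theo}

\begin{cor}
\label{cor}
Fix $t\geq t_0$. As $b\to\infty$, the maximal number of lines on $t$-nodal
complete intersections of type $(4,b)$, resp.\ $(2,3,b)$, resp.\ $(2,2,2,b)$ is
\[
160b+O(1),\quad\text{resp.}\quad 90b+O(1),\quad\text{resp.}\quad 64b+O(1).
\]
The same holds for pairwise disjoint lines.
\end{cor}

Corollary~\ref{cor} and Theorem~\ref{thm}~(iii) give exact leading coefficients.
For arbitrary lines on \emph{smooth} surfaces we fall short of this: parts (i)
and (iv) only confine the coefficient to the interval $[150,160]$, resp.\
$[81,90]$, resp.\ $[56,64]$. Our arguments say nothing about surfaces in $\PP^3$.

Section~\ref{s:setup} collects standard facts on ruled surfaces and on lines in $V$.
In Section~\ref{s:scroll} we show that the scroll of a general $V$ has normal
crossings, that it has triple points, and that its normalization has no negative
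curve. Part (i), where $V$ is arbitrary, is proved in Section~\ref{s:upper}.
The surfaces in (ii) are built in Section~\ref{s:nodal}; they contain the double
curve of the scroll. The triple points prevent a smooth surface from containing
that curve, and this accounts for the smaller constants in (iii) and (iv), which
are proved in Section~\ref{s:smooth}.

\begin{conv}
We work over $\CC$. We put $N=r+3$, so that $d_1+\hdots+d_r=N$. A property holds
for general $V$ if it holds on a dense Zariski open subset of the space of equations
$A=\bigoplus_i H^0(\PP^N,\cO(d_i))$.
\end{conv}

\section{Set-up}
\label{s:setup}

Let $\Gamma$ be a smooth projective curve of genus $\gamma$ which maps birationally
onto a curve of degree $w$ in the Grassmannian of lines in $\PP^N$. The
tautological bundle $\cS\subset\cO_\Gamma^{N+1}$ has rank $2$ and degree $-w$.
We write $P\to\Gamma$ for the family of lines, $u:P\to\PP^N$ for the evaluation
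map, $H$ for the pull-back of the hyperplane class, and $f$ for the numerical
class of a fibre. Then
\begin{equation}
\label{eq:P}
H^2=w,\qquad H.f=1,\qquad K_P\equiv-2H+(w+2\gamma-2)f .
\end{equation}

\begin{fact}[{\cite[\S V.2]{Hartshorne}, \cite[\S1.5.A]{Laz}}]
\label{fact:ruled}
If $\cS$ is semistable, then $P$ has no curve of negative square, and for $a>0$
the class $aH-nf$ is nef (resp.\ ample) if and only if $n\leq aw/2$ (resp.\
$n<aw/2$). Otherwise $P$ has exactly one irreducible curve of negative square,
and this curve is a section.
\end{fact}

\begin{fact}[{\cite[Th\'eor\`eme 2.1]{DM}}]
\label{fact:Fano}
For general $V$ of type $\dd$, the scheme of lines on $V$ is a smooth connected curve.
\end{fact}

This curve is the zero scheme of a section of $\bigoplus_i\Sym^{d_i}\cS^\vee$ on the
Grassmannian. Schubert calculus gives its degree $s=320$, $180$, $128$. By adjunction,
its canonical class is $5$, $3$, $2$ times the Pl\"ucker class, respectively. This
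gives the genera listed in Section~\ref{intro}.

We shall also use Castelnuovo--Mumford regularity (see \cite[\S1.8]{Laz}). A coherent
sheaf $\mathcal F$ on $\PP^N$ is $b$-regular if $H^i(\mathcal F(b-i))=0$ for all
$i\geq1$. In that case $\mathcal F(b)$ is globally generated. An extension of
$b$-regular sheaves is $b$-regular.

\section{The scroll of lines}
\label{s:scroll}

In this section $V$ is general, $\Gamma$ is its curve of lines, and $W=u(P)$.
For a line $L\subset V$, the normal bundle $N_{L/V}$ has degree $-1$, and
$h^0(N_{L/V})=1$ by Fact~\ref{fact:Fano}. Hence $N_{L/V}\cong\cO\oplus\cO(-1)$.
Its non-zero section vanishes nowhere, so $u$ is an immersion. In particular $u$
is finite and $H$ is ample on $P$. Each line through a point $x\in W$ determines a
smooth local sheet of $W$ at $x$. The tangent plane of this sheet is spanned by the
direction of the line and the value of the normal section at $x$.

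\begin{lemm}
\label{lem:triple}
There is a point of $V$ at which three sheets of $W$ meet transversally.
\end{lemm}

\begin{proof}
Use coordinates $x_0,x_1,x_2,x_3,y_1,\hdots,y_r$, and read the indices $1,2,3$
cyclically. Let $e_i$ be the coordinate point belonging to $x_i$, and put
$L_i=\overline{e_0e_i}$ for $i=1,2,3$. These three lines lie on the scheme $V_0$
defined by
\begin{align*}
\dd&=(4): && x_0^3y_1+\textstyle\sum_j(x_j^3x_{j+1}+x_0x_j^2x_{j+2}),\\
\dd&=(2,3): && x_0y_1+\textstyle\sum_jx_jx_{j+1},\qquad
   x_0^2y_2+\sum_jx_j^2x_{j+2},\\
\dd&=(2,2,2): && x_0y_j+x_jy_{j+1}+x_{j+1}x_{j+2}\qquad(j=1,2,3).
\end{align*}
Modulo the square of the ideal of $L_i$, these equations become
\begin{align*}
&x_0^3y_1+x_i^2(x_ix_{i+1}+x_0x_{i+2});\\
&x_0y_1+x_i(x_{i+1}+x_{i+2}),\qquad x_0^2y_2+x_i^2x_{i+2};\\
&x_0y_i+x_iy_{i+1},\qquad x_0y_{i+1}+x_ix_{i+2},\qquad x_0y_{i+2}+x_ix_{i+1}.
\end{align*}
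Thus $V_0$ is a smooth threefold along $L_i$, and its tangent space at $e_0$ is
spanned by the directions $e_1,e_2,e_3$. A section of $N_{L_i/V_0}$ is a solution
of the last equations in which the normal coordinates are linear forms in $x_0,x_i$.
In each case there is exactly one solution up to scalars. It has $x_{i+1}=x_0$, one
further coordinate (namely $x_{i+2}$, resp.\ $y_1$, resp.\ $y_{i+2}$) equals $-x_i$,
and all others vanish.

It follows that $N_{L_i/V_0}\cong\cO\oplus\cO(-1)$, and that the lines near $L_i$
sweep out a smooth sheet at $e_0$ with tangent plane $\langle e_i,e_{i+1}\rangle$.
These three planes are transversal. Since $H^1(N_{L_i/V_0})=0$, the three sheets
deform with the equations, and their transversal intersection persists. The
assertion therefore holds on a non-empty Euclidean open subset of $A$. Being a
constructible condition, it holds for general $V$.
\end{proof}

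\begin{lemm}
\label{lem:nc}
The map $u:P\to W$ is birational, and $W\in|\cO_V(k)|$ is a divisor with normal crossings.
\end{lemm}

\begin{proof}
We consider four kinds of ordered configurations of distinct lines through a common
point. Each kind is parametrized by a smooth irreducible variety and imposes a
constant number of conditions on forms of degree $d\geq2$. So the pairs
(configuration, equations vanishing on it) form a vector bundle over that variety.
The last column gives the dimension of its total space minus $\dim A$.
\[
\begin{array}{l|c|c|r}
 & \text{parameters} & \text{conditions} & \\
\hline
\text{two lines} & 3r+7 & 2d+1 & 1\\
\text{three lines, not coplanar} & 4r+9 & 3d+1 & 0\\
\text{three coplanar lines} & 3r+8 & 3d & -1\\
\text{four lines in a $\PP^3$, no three coplanar} & 4r+11 & 4d & -1
\end{array}
\]
The lines of $V$ through a point lie in the tangent $\PP^3$. By the last two rows
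there are at most three of them, and three are never coplanar.

For the first row, the fibre over $V$ is the complement of the diagonal in
$P\times_VP$. By generic smoothness it is smooth of dimension one. Hence $u$ is
birational and any two sheets are transversal.

The total space of the second row is irreducible of dimension $\dim A$, and by
Lemma~\ref{lem:triple} the transversal triples form a dense open subset of it. Its
complement does not dominate $A$. So all triples on a general $V$ are transversal.

Finally, $W$ has degree $s$, and $\operatorname{Pic}V$ is generated by $\cO_V(1)$.
\end{proof}

\begin{lemm}
\label{lem:semistable}
The bundle $\cS$ on $\Gamma$ is semistable.
\end{lemm}

\begin{proof}
Semistability is open, so it suffices to work over the algebraic closure of
$K=\CC(A)$. Suppose that $P$ has a section $C_0$ of negative square. It is unique,
hence defined over $K$. Now $P_K$ is the generic fibre of the variety of triples
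(point, line through the point, equations vanishing on the line). This variety is a
vector bundle over the point--line flag variety, so its Picard group is generated by
$H$ and the Pl\"ucker class. Therefore $C_0\equiv H+asf$ with $a\in\ZZ$. From
$C_0^2=s(1+2a)<0$ we get $a\leq-1$. Then $H.C_0=s(1+a)\leq0$, although $H$ is ample.
\end{proof}

Let $\Delta=\Sing W$ and $C=u^{-1}(\Delta)$, both with the reduced structure. Let $t_0$
be the number of triple points of $W$. It is positive, and it is the same for all
general $V$. The curve $\Delta$ is smooth outside the triple points, where it is
analytically the union of the three coordinate axes. As $W$ has normal crossings,
its conductor is the ideal of $\Delta$, so that
\begin{equation}
\label{eq:conductor}
\cI_{\Delta/W}=u_*\cO_P(-C),\qquad K_P+C\sim u^*K_W\sim(k-1)H .
\end{equation}

\begin{lemm}
\label{lem:components}
Let $\Delta_1,\hdots,\Delta_J$ be the irreducible components of $\Delta$, and let
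$C_j$ be the union of the components of $C$ which map onto $\Delta_j$. Then no fibre
of $P$ is a component of $C$, and
\[
\deg\Delta_j=\frac{\delta}{J},\qquad C_j.f=\frac{k+1}{J}\qquad\text{for all } j.
\]
\end{lemm}

\begin{proof}
By \eqref{eq:P} and \eqref{eq:conductor} we have $C\equiv(k+1)H-(s+2g-2)f$. Hence
$C.f=k+1$ and $2\deg\Delta=C.H=2\delta$. Both $C$ and $\Delta$ are images of the curve
of ordered pairs of incident lines, and the total space of these curves over $A$ is
irreducible (first row of the table above). Over the geometric generic point of $A$,
the components of $C$ are therefore Galois conjugate, and so are those of $\Delta$.
Conjugate curves have the same degree with respect to $H$ and to the Pl\"ucker class
$sf$. These statements spread out to general $V$.
\end{proof}

\begin{rem}
Although we do not need its value, $t_0$ is easily found. The curve $C$ has $3t_0$
nodes, and its normalization is an \'etale double cover of the normalization of
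$\Delta$. The normal bundle of the latter in $V$ has degree $C.(K_P+H)$. Comparing
the two adjunction formulas gives $3t_0=k\delta-C.(K_P+H)$. Thus $t_0=276160$,
resp.\ $18480$, resp.\ $3200$.
\end{rem}

\section{Proof of Theorem \ref{thm} (i)}
\label{s:upper}

Let $X$ be a $t$-nodal surface with equations $F_1,\hdots,F_r,G$ of degrees
$d_1,\hdots,d_r,b$, where $b\geq s^2+t$. Let $V$ be defined by $F_1,\hdots,F_r$.
In this section $V$ is not assumed to be general.

The maximal minors of the Jacobian matrix of $(F_1,\hdots,F_r,G)$ are forms of
degree $b+2$. They cut out on $X$ the reduced set of nodes, and they vanish on
$\Sing V$. So $X$ would meet a curve contained in $\Sing V$ in a scheme of length at
most $t<b$, which is impossible. Hence $V$ has isolated singularities. In
particular $V$ is normal and irreducible, and so is $X$.

\subsection{The resultant}

We use the method of Salmon and Clebsch (cf.\ \cite{BR}, and \cite{BDSW} for
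hypersurfaces of any dimension). In an affine chart, expand
\[
F_i(x+v)=\sum_{j=1}^{d_i}f_{ij}(x;v)\qquad(x\in V),
\]
with $f_{ij}$ homogeneous of degree $j$ in $v$. These are $N$ forms in $N$ variables,
and they define the scheme of lines of $V$ through $x$. Let $\rho(x)$ be their
resultant (see \cite[Ch.~13]{GKZ}). It vanishes exactly on the union of the lines
in $V$.

Modulo the $f_{ij'}$ with $j'<j$, the form $f_{ij}$ transforms as a section of
$\Sym^j\Omega_{\PP^N}(d_i)$. Put $\Pi=\prod_id_i!$. The resultant is unchanged when
multiples of some of the forms are added to another one. It has degree $\Pi/j$ in
$f_{ij}$, and a linear substitution in $v$ multiplies it by $\det^\Pi$. So $\rho$ is a
section of $\cO_V(k')$ with
\[
k'=\Pi\Big(\sum_{i}\sum_{j=1}^{d_i}\frac{d_i}{j}-N-1\Big).
\]
In the three cases this gives $80$, $30$, $16$, that is, $k'=k$.

We need the following standard property: if $\Res$ vanishes at a system of forms
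and $d\Res$ does not, then the zero scheme of the system is a single reduced point.
Indeed, $d\Res$ kills all systems vanishing at a given common zero, and for two
distinct zeros these systems span the whole space. So the zero is unique. The
incidence variety of pairs (system, zero) is then locally finite and birational over
the smooth hypersurface $\Res=0$. Hence it is locally isomorphic to it, and the
fibre is reduced.

\begin{lemm}
\label{lem:cone}
If $\rho=0$, then $X$ contains at most $sb/2$ lines.
\end{lemm}

\begin{proof}
Here $V$ is covered by an irreducible family of lines. If its general member avoided
$\Sing V$, its normal bundle would be generically generated by global sections, which
is impossible in degree $-1$. So all members pass through one singular point, and $V$
is a cone. Its base $S$ is a complete intersection of type $\dd$ in $\PP^{N-1}$, and
it is smooth because $\Sing V$ is finite. Thus $S$ is a K3 surface with at most
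$64$, resp.\ $42$, resp.\ $36$ lines, by \cite{RS} and \cite[Theorem~1.2]{degt}. Each of
these numbers is less than $s/2$.

The vertex has multiplicity at least $4$ on $V$, so it does not lie on $X$. Every line
of $X$ therefore lies in the plane spanned by the vertex and a line of $S$. Each such
plane contains at most $b$ lines of $X$.
\end{proof}

\subsection{Reduced components}

From now on let $\rho\neq0$, and write
\begin{equation}
\label{eq:div}
\operatorname{div}\rho=\sum_\alpha m_\alpha W_\alpha,\qquad
w_\alpha=\deg W_\alpha,\qquad \sum_\alpha m_\alpha w_\alpha=s .
\end{equation}
Every line of $X$ lies on some $W_\alpha$, and $X\neq W_\alpha$ for degree reasons.

\begin{prop}
\label{prop:reduced}
If $m_\alpha=1$, then $X\cap W_\alpha$ contains at most $w_\alpha b/2+c_0$ lines,
where $c_0$ depends only on $\dd$.
\end{prop}

\begin{proof}
Write $w=w_\alpha$. At a general point $x\in W_\alpha$, the scheme of lines of $V$
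through $x$ is one reduced point, and the corresponding line lies on $W_\alpha$. Hence
the variety of lines on $W_\alpha$ consists of one irreducible curve and some isolated
points. As $W_\alpha$ is cut out set-theoretically by forms of degree at most $s$,
B\'ezout's theorem bounds the number of isolated points by a constant $c_0$. Let
$\Gamma$ be the normalization of the curve, and adopt the notation of
Section~\ref{s:setup}. The map $P\to W_\alpha$ is birational, so $H^2=w$.

The lines of $\Gamma$ have no common point. Otherwise, differentiating the family at
the line $L$ through $x$ would give a non-zero section of
\[
\ker\Big(N_{L/\PP^N}\to\bigoplus_i\cO_L(d_i)\Big)
\]
vanishing at the common point. After multiplication by a quotient of two linear forms
it would vanish at $x$ instead, so the scheme of lines through $x$ would not be reduced.

Suppose that $n$ fibres of $P$ are mapped into $X$. They are components of the
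effective divisor $u^*X\sim bH$. If $\cS$ is semistable, we intersect $bH-nf$ with the
nef class $H-\frac w2f$ and obtain $n\leq wb/2$.

Otherwise let $C_0$ be the section with $C_0^2=-\nu<0$. Then $e:=H.C_0=(w-\nu)/2$, and
$e\geq1$ by the previous paragraph on common points. Let $\mu$ be the multiplicity of
$C_0$ in $u^*X$. Intersecting $bH-nf-\mu C_0$ with $C_0$ gives
\[
n\leq be+\mu\nu=\frac{wb}2-\Big(\frac b2-\mu\Big)\nu .
\]
It remains to prove the following.

\begin{claim}
\label{claim:mu}
$\mu\leq2$.
\end{claim}

Assume that $\mu\geq3$. Then $C_0\cong\Gamma$ maps non-constantly to $X$. The affine
tangent spaces of $X$ along this map extend to a subbundle
$\cT\subset\cO_\Gamma^{N+1}$ of rank $3$. Its Pl\"ucker coordinates are the Jacobian
minors, divided by their common zeros on $\Gamma$. The minors generate the maximal
ideal at each node, so each node accounts for at most $e$ common zeros, counted with
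multiplicity. Therefore
\begin{equation}
\label{eq:T}
\deg\cT\leq-(b+2-t)e .
\end{equation}

Let $\cL\subset\cS$ be the line subbundle of degree $-e$ given by $C_0$. Choose a local
frame $p,v$ of $\cS$ with $p$ spanning $\cL$, and denote derivatives along $\Gamma$ by a
prime. Each equation $\Phi\in\{F_1,\hdots,F_r,G\}$ satisfies
$\Phi(p+\lambda v)=O(\lambda^3)$. Together with Euler's identity this gives
\[
d\Phi_p(p)=d\Phi_p(v)=d\Phi_p(p')=0,\qquad d^2\Phi_p(v,v)=d^2\Phi_p(p,v)=0 .
\]
Thus $\cS\subset\cT$ and $p'\in\cT$. If $p'\notin\cS$ at a general point, then
differentiation defines a non-zero homomorphism $\cL\otimes T_\Gamma\to\cT/\cS$.
If $p'\in\cS$ identically, then differentiating $d\Phi_p(v)=0$ yields
\[
d\Phi_p(v')=-d^2\Phi_p(p',v)=0,
\]
so $v'\in\cT$. Since the line moves, $v'\notin\cS$ at a general point, and we obtain a
non-zero homomorphism $(\cS/\cL)\otimes T_\Gamma\to\cT/\cS$.

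In both cases the source has degree at least $-w-(2\gamma-2)$. Moreover
$2\gamma-2\leq w(w-3)$, since $\Gamma$ is birational to a curve of degree $w$. Now
\eqref{eq:T} implies
\[
b+2-t\leq(b+2-t)e\leq2w+2\gamma-2\leq w(w-1)<s^2 .
\]
This contradicts $b\geq s^2+t$. The claim and the proposition follow.
\end{proof}

\subsection{Conclusion}

If $m_\alpha\geq2$, then the curve $X\cap W_\alpha$ contains at most
$w_\alpha b\leq m_\alpha w_\alpha b/2$ lines. If $m_\alpha=1$, we apply
Proposition~\ref{prop:reduced}. Summing over $\alpha$ and using \eqref{eq:div}, we find
at most $sb/2+sc_0$ lines on $X$. Together with Lemma~\ref{lem:cone}, this proves
Theorem~\ref{thm}~(i). \qed

\section{Proof of Theorem \ref{thm} (ii)}
\label{s:nodal}

We return to a general $V$ and the notation of Section~\ref{s:scroll}.

\begin{lemm}
\label{lem:bertini}
Let $B\subset V$ be a reduced curve whose singular points are analytically unions of
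two or of three coordinate axes. If $\cI_{B/V}$ is $b$-regular, then a general member
of $|\cI_{B/V}(b)|$ has a node at each triple point of $B$ and is smooth elsewhere.
\end{lemm}

\begin{proof}
The sheaf $\cI_{B/V}(b)$ is globally generated, so Bertini's theorem gives smoothness
outside $B$. At a smooth point of $B$, the sections surject onto the two-dimensional
conormal space. Being singular at such a point is thus a condition of codimension two,
and the point moves in a curve, so a general member is smooth at all these points.
At the finitely many singular points, the ideal of $B$ is $(z,xy)$ or $(xy,yz,zx)$.
A general combination of generators defines a smooth germ in the first case and a
node in the second.
\end{proof}

We call a line of $V$ {\bf good} if its fibre in $P$ meets $C$ transversally and only
in smooth points. All but finitely many lines are good. A good line avoids the triple
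points of $W$, and by Lemma~\ref{lem:components} it meets each $\Delta_j$ in exactly
$(k+1)/J$ points. Exactly one further line of $V$ passes through each of these points.
Every line of $V$, good or not, meets only finitely many others.

\begin{prop}
\label{prop:regular}
Let $b\geq k+3$, and let $D$ be a union of $n<\frac s2(b-k-1)$ good lines. Then the
ideal sheaf $\cJ\subset\cO_V$ of the reduced curve $\Delta\cup D$ is $b$-regular.
\end{prop}

\begin{proof}
Let $E$ be the sum of the $n$ corresponding fibres of $P$. It has no component in
common with $C$, so \eqref{eq:conductor} gives an exact sequence
\[
0\to\cO_V(-k)\to\cJ\to u_*\cO_P(-C-E)\to0 .
\]
The first term is $b$-regular, because the sheaves $\cO_V(m)$ have no intermediate
cohomology and $H^3(\cO_V(m))=0$ for $m\geq0$. For the last term, let $i\in\{1,2\}$.
By \eqref{eq:conductor},
\[
(b-i)H-C-E\sim K_P+\big((b-i-k+1)H-E\big).
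\]
The divisor in brackets is ample by Lemma~\ref{lem:semistable} and
Fact~\ref{fact:ruled}. Since $u$ is finite, Kodaira vanishing completes the proof.
\end{proof}

Now take for $D$ a union of $\frac s2(b-k-1)-1$ pairwise disjoint good lines. The
singularities of $\Delta\cup D$ are nodes and the $t_0$ triple points of $\Delta$.
By Proposition~\ref{prop:regular} and Lemma~\ref{lem:bertini}, this curve lies on a
$t_0$-nodal member of $|\cO_V(b)|$. Such a surface is a complete intersection of type
$(\dd,b)$, since $V$ is projectively normal. This proves Theorem~\ref{thm}~(ii), and
with it Corollary~\ref{cor}. \qed

\section{Proof of Theorem \ref{thm} (iii), (iv)}
\label{s:smooth}

\subsection{The upper bound in (iii)}

Let $X\in|\cO_V(b)|$ be smooth and contain $n$ pairwise disjoint lines. By
Lemma~\ref{lem:triple}, there is a point at which $\Delta$ has three branches with
linearly independent tangents. So $X$ does not contain $\Delta$, and we may fix a
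component $\Delta_j\not\subset X$.

Let $L$ be one of the $n$ lines, $f_L$ its fibre, $p\in f_L\cap C_j$ and $x=u(p)$.
The map $u$ embeds the germ $(P,p)$ in $(V,x)$, and it carries $(C_j,p)$ onto a union of
branches of $(\Delta_j,x)$. Since $f_L$ is a component of $u^*X$, the local intersection
numbers satisfy
\[
(X.\Delta_j)_x\geq(u^*X.C_j)_p\geq(f_L.C_j)_p .
\]
As the lines are disjoint, different pairs $(L,p)$ give different points $x$. Summing
up and applying Lemma~\ref{lem:components}, we obtain
\[
\frac{b\delta}{J}\geq\frac{n(k+1)}{J},
\]
which is the required bound. \qed

\subsection{Smooth surfaces through given lines}

For a union $D$ of good lines, let $\varepsilon_j(D)$ be the number of points of
$\Delta_j$ which lie on two lines of $D$.

\begin{prop}
\label{prop:smooth}
There is a constant $c_1$, depending only on $V$, with the following property.
Let $b\geq k+3$, and let $D$ be a union of $n<\frac s2(b-k-1)$ good lines such that
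\begin{equation}
\label{eq:condition}
(k+1)n-J\varepsilon_j(D)\leq\delta b-c_1\qquad\text{for } j=1,\hdots,J.
\end{equation}
Then $D$ lies on a smooth member of $|\cO_V(b)|$.
\end{prop}

\begin{proof}
Let $Z$ be the finite set $D\cap\Delta$. It consists of smooth points of $\Delta$, and
\[
\#(Z\cap\Delta_j)=\frac{(k+1)n}{J}-\varepsilon_j(D).
\]
Restriction to $\Delta$ gives an exact sequence
\begin{equation}
\label{eq:seq}
0\to\cJ\to\cI_{D/V}\to\cO_\Delta(-Z)\to0 .
\end{equation}
Only the surjectivity at a point of $Z$ needs checking. Choose analytic coordinates
there with $W=\{xy=0\}$, so that $\Delta$ is the $z$-axis. Each line of $D$ through the
point lies in its own sheet and is transversal to $\Delta$ within it. So $D$ is locally
contained in
\[
\{y=0,\ z=\phi(x)\}\cup\{x=0,\ z=\psi(y)\},\qquad\phi(0)=\psi(0)=0 .
\]
The function $z-\phi(x)-\psi(y)$ vanishes on $D$ and restricts to the coordinate $z$ on
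$\Delta$, as required.

There is a constant $c_2$ such that every line bundle on $\Delta$ of degree at least
$c_2$ on each component has vanishing $H^1$ (for instance by Fujita's theorem
\cite[Theorem~1.4.35]{Laz}). With $c_1=\delta+Jc_2$, condition \eqref{eq:condition}
therefore makes $\cO_\Delta(-Z)$ a $b$-regular sheaf. By \eqref{eq:seq} and
Proposition~\ref{prop:regular}, $\cI_{D/V}$ is $b$-regular as well. The curve $D$ has
only nodes, so Lemma~\ref{lem:bertini} provides a smooth surface.
\end{proof}

Observe that
\[
\frac{\delta}{k+1}<\frac{\delta}{k}<\frac s2 .
\]
Hence the hypothesis $n<\frac s2(b-k-1)$ holds for all $n\leq\delta b/k$ once $b$ is
large. The finitely many remaining values of $b$ are covered by enlarging $c_V$ and $c_V'$.

\subsection{The lower bound in (iii)}

Take $n=\lfloor(\delta b-c_1)/(k+1)\rfloor$ pairwise disjoint good lines. They satisfy
\eqref{eq:condition}, so they lie on a smooth member of $|\cO_V(b)|$. This completes the
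proof of Theorem~\ref{thm}~(iii). \qed

\subsection{Proof of Theorem \ref{thm} (iv)}

We now let the lines meet, so that they share some of their points on $\Delta$.

\begin{claim}
\label{claim:tree}
For every $n$ there is a union $D$ of $n$ good lines with
$\varepsilon_j(D)\geq n/J-2$ for all $j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:tree}]
Discard all lines that are not good, together with all lines joined to them by a finite
chain of incident lines. This removes countably many points of $\Gamma$. The remaining
lines are good, and any line which meets a remaining line is itself a remaining line.

We build $D$ from remaining lines in rounds, each consisting of steps $j=1,\hdots,J$.
At step $j$, if some new line meets the current $D$ in a point of $\Delta_j$, we add that
line. Otherwise we add an arbitrary new line. We show by induction that
$\varepsilon_j\geq q-1$ after round $q$. In the first case $\varepsilon_j$ increases by at
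least one. In the second case every point of $D\cap\Delta_j$ already lies on two lines of
$D$. As $D$ has at least $(q-1)J$ lines at this stage, we get
\[
\varepsilon_j(D)\geq\frac12\,(q-1)J\cdot\frac{k+1}{J}\geq q-1 .
\]
Stopping after $n$ steps gives $\varepsilon_j(D)\geq\lfloor n/J\rfloor-1$.
\end{proof}

For such a $D$, the left-hand side of \eqref{eq:condition} is at most $kn+2J$. Thus
Proposition~\ref{prop:smooth} applies with $n=\lfloor(\delta b-c_1-2J)/k\rfloor$, and
Theorem~\ref{thm}~(iv) follows. \qed

\begin{rem}
The curves in Claim~\ref{claim:tree} are guaranteed only about one intersection point per
line. By Proposition~\ref{prop:smooth}, arbitrarily large unions of good lines with a
higher density of intersection points on each $\Delta_j$ would improve the constant
$\delta/k$. We do not know whether they exist.
\end{rem}

\end{document}
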